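\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem*{oldtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sing}{\mathfrak S}

\title{A Prime Plus a Square of a Prime in Short Intervals: the Exponent $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that almost all even $n \not\equiv 1 \pmod 3$ in $(X, X+H]$ have the form $p_1+p_2^2$ as soon as $H \ge X^{1/4}(\log X)^C$, and we reach the same range for sums of three squares of primes. The previous exponents were $0.33$ and $0.35$. On the major arcs we use the recently proved Riemann hypothesis for Dirichlet $L$-functions; without it, we obtain the exponents $0.2771$ and $0.2786$. The new ingredient is a bilinear estimate for quadratic exponential sums that is nontrivial in almost all intervals of polylogarithmic length.
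\end{abstract}

\subjclass[2020]{11P32, 11L20, 11N36.}
\maketitle

\section{Introduction}

The study of the equations
\[
  n = p_1 + p_2^2 \qquad\text{and}\qquad n = p_1^2+p_2^2+p_3^2
\]
in primes goes back to Hua \cite{Hua}. Congruence conditions lead, respectively, to the sets
\[
  \mathcal H_2 = \{ n : 2 \mid n,\ n \not\equiv 1 \ (\mathrm{mod}\ 3)\}, \qquad
  \mathcal H_3 = \{ n : n \equiv 3 \ (\mathrm{mod}\ 24),\ 5 \nmid n\}.
\]
Let $E_j(X)$ count the $n \le X$ in $\mathcal H_j$ for which the corresponding equation has no solution. Hua showed that $E_j(X)=o(X)$. Liu and Zhan \cite{LZ} took up the question of how small $H$ can be in the estimate
\begin{equation}\label{goal}
  E_j(X+H)-E_j(X) \ll_A H(\log X)^{-A}.
\end{equation}
They obtained the exponent $7/16$ for $j=2$ and $3/4$ for $j=3$. Mikawa lowered the latter to $1/2$, and Mikawa and Peneva to $7/16$; see \cite{KL} for references. The strongest result that we know of in the literature is the following.

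\begin{oldtheorem}[Kumchev and Liu \cite{KL}]
The bound \eqref{goal} holds for $j=2$ if $X^{0.33} \le H \le X$, and for $j=3$ if $X^{7/20}\le H\le X$.
\end{oldtheorem}

For $H \ge X^{7/18+\eps}$ they also obtained an asymptotic formula for almost all $n$.

In this method one of the squared primes has size $N$, and there are two separate constraints. The major arcs need the rest of the sum to be well distributed in an interval of length $N^2$ near $X$. The minor arcs need $H$ to be large in terms of $N$. In \cite{KL} the requirement is roughly $H \ge N^{6/5}$ for a lower bound and $H \ge N^{4/3}$ for an asymptotic formula. We weaken it to $H \ge N(\log N)^C$.

For the major arcs we can use the following theorem of Alp\"oge, with Claude, whose proof was released in November 2026 as a Lean formalization (see Banks \cite[Theorem 1.1]{Ba}).
\begin{quote}
(RH) \ For every Dirichlet character $\chi$, all zeros of $L(s,\chi)$ with $0<\Re s<1$ satisfy $\Re s=1/2$.
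\end{quote}
Inserting (RH) into \cite{KL} relaxes only the first constraint and gives an exponent close to $0.3$. Our main result is as follows.

\begin{theorem}\label{t1}
There is an absolute constant $C$ such that, for $j=2,3$ and $X^{1/4}\le H\le X$,
\[
  E_j(X+H)-E_j(X) \ll H \big( X^{1/4}/H \big)^{1/480} (\log X)^C .
\]
\end{theorem}

Thus \eqref{goal} holds for $H \ge X^{1/4}(\log X)^{B(A)}$, and a power of $X$ is saved when $H\ge X^{1/4+\eps}$. We have not optimized the number $1/480$.

Theorem \ref{t1} comes from an asymptotic formula. Put
\[
  R_2(n)=\sum_{\substack{p_1+p_2^2=n\\ N<p_2\le 2N}} \log p_1\log p_2,\qquad
  R_3(n)=\sum_{\substack{p_1^2+p_2^2+p_3^2=n\\ X/4<p_1^2\le X/2,\ N<p_3\le 2N}} \log p_1\log p_2\log p_3,
\]
and let $\kappa_2=1$, $\kappa_3=\pi/24$. With a star denoting summation over reduced classes, define
\begin{gather*}
  \g(q,a)=\frac1{\phi(q)}\sideset{}{^*}\sum_{b \bmod q} e(ab^2/q),\qquad
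  C_2(q,a)=\frac{\mu(q)}{\phi(q)},\qquad C_3(q,a)=\g(q,a)^2,\\
  A_j(n,q)=\sideset{}{^*}\sum_{a \bmod q}C_j(q,a)\g(q,a)e(-an/q),\qquad
  \Sing_j(n,P)=\sum_{q\le P}A_j(n,q),
\end{gather*}
and $\Sing_j(n)=\lim_{P\to\infty}\Sing_j(n,P)$.

\begin{theorem}\label{t2}
Let $j=2$ or $3$, and suppose that
\begin{equation}\label{par}
  P\ge 2,\qquad X^{1/4}P^6\le N\le X^{1/3},\qquad NP^5\le H\le N^{3/2}.
\end{equation}
Then, with $n$ running over the non-squares in $\mathcal H_j\cap(X,X+H]$ and $C$ absolute,
\begin{equation}\label{var}
  \sum_n \big|R_j(n)-\kappa_j\Sing_j(n)N\big|^2\ll HN^2P^{-1/8}(\log X)^C .
\end{equation}
\end{theorem}

Theorems \ref{t1} and \ref{t2} depend on (RH). As its proof is so recent, we also show what can be done without it.

\begin{theorem}\label{t3}
For small fixed $\eps>0$, the following hold independently of \textup{(RH)}.
\begin{enumerate}
\item[(a)] For every $A>0$, the bound \eqref{goal} holds for $j=2$ if $X^{133/480+\eps}\le H\le X$, and for $j=3$ if $X^{361/1296+\eps}\le H\le X$.
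\item[(b)] If $N=X^{17/60+\eps}$, $H=N^{17/15+2\eps}$ and $P=(\log X)^B$ with $B>0$ fixed, then \eqref{var} holds with $\Sing_j(n,P)$ in place of $\Sing_j(n)$.
\end{enumerate}
\end{theorem}

The exponents in (a) are $0.27708\ldots$ and $0.27854\ldots$. In (b) we have $H=X^{289/900+O(\eps)}$, and $289/900=0.3211\ldots$. All three theorems rest on the next estimate, which uses no information about zeros.

\begin{theorem}\label{t4}
If $2\le N\le H\le N^2$, $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$, then
\[
  \int_{-1/H}^{1/H}\bigg|\sum_{N<p\le 2N}(\log p)e\big((\alpha+\beta)p^2\big)\bigg|^2d\beta
  \ll \bigg(\frac1q+\frac1{N^{1/3}}+\sqrt{\frac NH}+\frac qH\bigg)^{1/8}(\log N)^C .
\]
\end{theorem}

This is a statement about almost all intervals of length $h=H/N$. The bilinear estimate of \cite{LZ, KL} requires one of the two variables to be smaller than $h$, and Lemma \ref{typeII} below removes this restriction. Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT} allow much more general phases, which may vary with the interval, but they need $h\ge N^{1/3+\eps}$.

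One expects \eqref{goal} to hold for $H\ge X^\eps$. We do not prove this, and $1/4$ is the limit of the present method. Indeed, (RH) is not known to give primes in intervals shorter than $X^{1/2}$, which forces $N\ge X^{1/4}$. If $H<N$, the numbers $n-p_2^2$ are all distinct, and the averaging over $n$ used below gains nothing. The work of Languasco and Zaccagnini \cite{LaZa} on the mean number of representations, under the Riemann hypothesis, stops at the same exponent.

\begin{notation}
We write $L=\log X$ and $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. The function $\vartheta(m)$ equals $\log m$ if $m$ is prime and $0$ otherwise. The relation $m\sim M$ means $M\le m<2M$, and $*$ is additive convolution. We put $\delta_\chi=1$ if $\chi$ is principal and $\delta_\chi=0$ otherwise. The constant $c$ may change from line to line. In the proof of Theorem \ref{t3}, implied constants may depend on $A$, $B$ and $\eps$, but $c$ does not depend on $A$ or $B$.
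\end{notation}

\section{Outline of the method}

\subsection{The circle method}

We assume \eqref{par}, so that $P\le N^{1/10}\le X^{1/30}$, and we set
\[
  \mathbf I_1=(X-4N^2,X],\qquad \mathbf I_2=(N,2N].
\]
For a function $\lambda$ on $\mathbf I_2$, let $\lambda^\square(m^2)=\lambda(m)$ for $m\in\mathbf I_2$, let $\lambda^\square$ vanish elsewhere, and put
\[
  I(\lambda,\alpha)=\int_{-1/H}^{1/H}\bigg|\sum_{m\in\mathbf I_2}\lambda(m)e\big((\alpha+\beta)m^2\big)\bigg|^2d\beta .
\]
On $(X,X+H]$ we have $R_j=g_j*\vartheta^\square$, where $g_j$ is supported on $\mathbf I_1$ and given there by
\[
  g_2(k)=\vartheta(k),\qquad g_3(k)=\sum_{\substack{p^2+m^2=k\\ X/4<p^2\le X/2}}\vartheta(m)\log p .
\]
We shall replace $\vartheta^\square$ by the model
\[
  \nu(k)=\frac1{2\sqrt k}\sum_{q\le P}\ \sideset{}{^*}\sum_{a\bmod q}\g(q,a)e(-ak/q)\qquad (N^2<k\le 4N^2),
\]
which is taken to be $0$ for all other $k$.

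Call a function $\lambda$ supported on $(Z,2Z]$ \emph{$(y_0,\eta)$-regular} if for each $q\le P$ there is a $y\in[1,y_0]$ with two properties. First, $\sum_{x<m\le x+y}|\lambda(m)|\ll yL^c$ for all $x$. Second, whenever $(a,q)=1$, the function
\[
  D(x)=\sum_{x<m\le x+y}\lambda(m)e(am^2/q)-\g(q,a)y\qquad (Z\le x\le 2Z-y),
\]
extended by zero, satisfies $\int|D(x)|^2dx\ll \eta Zy^2L^c$. Integrating the definition of $D$ over an interval $\mathbf J\subseteq(Z,2Z]$, and using the first property within distance $y$ of the endpoints, we get
\begin{equation}\label{avg}
  \sum_{m\in\mathbf J}\lambda(m)e(am^2/q)-\g(q,a)|\mathbf J|\ll \frac1y\int_{\mathbf J}|D(x)|\,dx+yL^c .
\end{equation}

Consider the following hypotheses on functions $g$ and $\lambda$ supported on $\mathbf I_1$ and $\mathbf I_2$.
\begin{enumerate}
\item[(A$_1$)] $\sum_k|g(k)|^2\ll N^2L^c$.
\item[(A$_2$)] There is a $\kappa\asymp1$ such that, for $q\le P$, $(a,q)=1$ and all intervals $\mathbf J\subseteq \mathbf I_1$,
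\[
  \sum_{k\in\mathbf J}g(k)e(ak/q)=\kappa C_j(q,a)|\mathbf J|+O(N^2P^{-3}L^c).
\]
\item[(B$_1$)] $I(\lambda,\alpha)\ll P^{-1/8}L^c$ whenever $|\alpha-a/q|\le q^{-2}$, $(a,q)=1$ and $P<q\le H/P$.
\item[(B$_2$)] $\lambda$ is $(HN^{-1}P^{-2},P^{-1})$-regular.
\end{enumerate}
We write $F\approx F'$ to mean that
\[
  \sum_{X<n\le X+H}|F(n)-F'(n)|^2\ll HN^2P^{-1/8}L^c.
\]

\begin{proposition}\label{p1}
If \textup{(A$_1$), (B$_1$)} and \textup{(B$_2$)} hold, then $g*\lambda^\square\approx g*\nu$. If \textup{(A$_2$)} holds, then $g*\nu\approx\kappa\Sing_j(\cdot,P)N$.
\end{proposition}

\begin{proof}
For $X<n\le X+H$, hypothesis (A$_2$) and partial summation give
\[
  \sum_{N^2<k\le4N^2}\frac{g(n-k)e(a(n-k)/q)}{2\sqrt k}=\kappa C_j(q,a)N+O(NP^{-3}L^c).
\]
Multiplying by $\g(q,a)e(-an/q)$ and summing over $a$ and $q$ proves the second claim.

For the first, put $u=\lambda^\square-\nu$ and $\hat u(\alpha)=\sum_k u(k)e(\alpha k)$. As in \cite[\S2.1]{KL},
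\begin{align*}
  \sum_{X<n\le X+H}|g*u(n)|^2
  &\ll\int_0^1\!\!\int_0^1|\hat g(\alpha)\hat u(\alpha)\hat g(\beta)\hat u(\beta)|\min(H,\|\alpha-\beta\|^{-1})\,d\alpha\,d\beta\\
  &\le\int_0^1\!\!\int_0^1|\hat g(\beta)\hat u(\alpha)|^2\min(H,\|\alpha-\beta\|^{-1})\,d\alpha\,d\beta\\
  &\ll HN^2L^c\sup_\alpha\int_{-1/H}^{1/H}|\hat u(\alpha+\beta)|^2d\beta .
\end{align*}
It remains to show that the last integral is $O(P^{-1/8}L^c)$ for each $\alpha$. We have
\[
  \hat\nu(\alpha)=\sum_{q\le P}\ \sideset{}{^*}\sum_{a \bmod q}\g(q,a)T(\alpha-a/q),\qquad
  T(\beta)=\sum_{N^2<k\le4N^2}\frac{e(\beta k)}{2\sqrt k}\ll\frac1{N\|\beta\|}.
\]
The fractions with $\|\alpha-a/q\|>P/H$ contribute $O(PH/N)$ to $\hat\nu(\alpha+\beta)$, and hence $O(P^2HN^{-2})=O(P^{-1})$ to the integral. Since $2P/H<P^{-2}$, at most one fraction remains. If none does, Dirichlet's theorem with parameter $H/P$ shows that (B$_1$) applies, and we are done.

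Suppose that $a/q$ remains. Put $U=H/(4P)$ and $\mathbf J_t=\{x\in\mathbf I_2: t<x^2\le t+U\}$. Then $|\mathbf J_t|\le U/N$, and each $x$ lies in $\mathbf J_t$ for a set of $t$ of measure at most $U$. Gallagher's lemma \cite[Lemma 1]{Ga} and \eqref{avg} give
\begin{align*}
  \int_{-2P/H}^{2P/H}\big|\widehat{\lambda^\square}(a/q+\beta)-\g(q,a)T(\beta)\big|^2d\beta
  &\ll \frac1{U^2}\int_0^{4N^2}\bigg(\frac1y\int_{\mathbf J_t}|D(x)|\,dx+yL^c\bigg)^2dt\\
  &\ll\frac1{Ny^2}\int|D(x)|^2dx+\frac{N^2y^2L^c}{U^2}.
\end{align*}
By (B$_2$), this is $O(P^{-1}L^c)$.
\end{proof}

\subsection{The sieve method}

For Theorem \ref{t3}(a) we use two minorants, which we combine by Grimmelt's device of a nonnegative model \cite{Gr}. Suppose that $g^-\le C_0g_j$, $\lambda^-\le C_0\vartheta$ and $\lambda^+\ge0$, where $C_0$ is a positive constant. Suppose also that $g_j$ satisfies (A$_1$), that $g^-$ satisfies (A$_1$) and (A$_2$), and that $\lambda^\pm$ satisfy (B$_1$) and (B$_2$). As $g_j\ge0$, Proposition \ref{p1} yields
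\begin{equation}\label{chain}
  C_0^2R_j\ \ge\ C_0\,g_j*(\lambda^-)^\square\ \approx\ C_0\,g_j*(\lambda^+)^\square\ \ge\ g^-*(\lambda^+)^\square\ \approx\ \kappa\Sing_j(\cdot,P)N .
\end{equation}

\section{Lemmas}

\subsection{Bounds for exponential sums}

In this subsection we assume only the hypotheses of Theorem \ref{t4}. We write $L=\log N$ and $h=H/N$, and $\mathbf J$ is any subinterval of $(N,2N]$.

Let $W(t)=\max(0,1-2|t|/H)$. Its Fourier transform is nonnegative, and it is $\gg H$ on $[-1/H,1/H]$. Therefore, for $\lambda$ supported on $(N,2N]$,
\begin{equation}\label{fejer}
  I(\lambda,\alpha)\ll H^{-1}\Sigma,\qquad
  \Sigma=\sum_{n_1,n_2}\lambda(n_1)\overline{\lambda(n_2)}\,W(n_1^2-n_2^2)\,e\big(\alpha(n_1^2-n_2^2)\big).
\end{equation}
Only terms with $|n_1-n_2|\le h/4$ occur, so we have the trivial bound
\begin{equation}\label{triv}
  I(\lambda,\alpha)\ll N^{-1}\sum_n|\lambda(n)|^2 .
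\end{equation}

\begin{lemma}\label{elem}
Let $J\ge2$, $Z\ge1$ and $\theta,\gamma\in\mathbb R$. Then:
\begin{enumerate}
\item[(a)] $\#\{1\le l\le Z:\|l\alpha\|\le1/J\}\ll(Z/q+1)(q/J+1)$;
\item[(b)] $\sum_{1\le l\le Z}\min(H/l,\|l\alpha\|^{-1})\ll(H/q+Z+q)\log(2qZ)$ if $Z\le H$;
\item[(c)] $\big|\sum_{0\le i\le J'}e(\theta i^2+\gamma i)\big|^2\ll\sum_{|d|\le J}\min(J,\|2\theta d\|^{-1})$ if $J'\le J$;
\item[(d)] $\sum_{0\le i\le J}\min(J,\|\theta i+\gamma\|^{-1})\ll J(\log J)\,\#\{|i|\le J:\|\theta i\|\le1/J\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $q$ consecutive integers $l$ contribute $O(q/J+1)$. Part (b) is \cite[Lemma 2.2]{Va}, and (c) is Weyl differencing. In (d), on taking differences we see that an arc of length $1/J$ contains at most $\#\{|i|\le J:\|\theta i\|\le1/J\}$ of the points $\theta i+\gamma$. Now sum over $O(J)$ such arcs covering $\mathbb R/\mathbb Z$.
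\end{proof}

\begin{lemma}\label{typeI}
Let $|a_m|\le1$ and $\lambda(n)=1_{\mathbf J}(n)\sum_{m\mid n,\ m\le N^{1/3}}a_m$. Then
\[
  I(\lambda,\alpha)\ll\big(h^{-1}+(q^{-1}+N^{-1/3}+qH^{-1})^{1/2}\big)L^c .
\]
\end{lemma}

\begin{proof}
By \eqref{triv} we may assume that $q\le H$. The terms of $\Sigma$ with $n_1=n_2$ give $O(NL^3)$. Fix $d=n_1-n_2\ne0$ and the divisors $m_1\mid n_1$, $m_2\mid n_2$. Then $(m_1,m_2)\mid d$, and $n_2$ runs over a progression with difference $[m_1,m_2]$. Along it the phase is linear and the weight is monotonic. Put
\[
  l=2|d|[m_1,m_2]=2m_1m_2\cdot|d|/(m_1,m_2)\le hN^{2/3}.
\]
The sum over $n_2$ is $\ll\min(N/[m_1,m_2],\|l\alpha\|^{-1})\le\min(H/l,\|l\alpha\|^{-1})$, and each $l$ arises at most $2\tau_3(l)$ times. By Cauchy's inequality and Lemma \ref{elem}(b), the total is
\[
  \ll\bigg(\sum_{l\le H}\tau_3(l)^2\frac Hl\bigg)^{1/2}\bigg(\frac Hq+hN^{2/3}+q\bigg)^{1/2}L^{1/2},
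\]
which is enough.
\end{proof}

We come to the main lemma. When $n_i=m_ik_i$, we group the variables as $(m_1,k_2)$ and $(m_2,k_1)$. The condition $|n_1-n_2|\le h/4$ says that these two lattice points lie in a common thin sector. We cut the sector into progressions along a rational direction $(r,s)$, in the spirit of the treatment of lattice points near a hyperbola in \cite{MSTT}. After differencing along these progressions, the phase depends on the direction only through $rs\alpha$, and we can then average over $r$ and $s$.

\begin{lemma}\label{typeII}
Let $|a_m|\le 1$, $|b_k|\le1$, $1\le M\le K$, and
\[
  \lambda(n)=1_{\mathbf J}(n)\sum_{mk=n,\ m\sim M,\ k\sim K}a_mb_k .
\]
Then $I(\lambda,\alpha)\ll\Theta^{1/8}L^c$, where $\Theta=q^{-1}+M^{-1}+h^{-1/2}+qH^{-1}$.
\end{lemma}

\begin{proof}
We may assume that $MK\asymp N$ and, by \eqref{triv}, that $M\ge16$ and $h\ge4$. Set
\[
  J=\min(h^{1/2},M/8),\qquad R=M/J,
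\]
so that $J\ge2$, $R\ge8$ and $J^{-1}\ll\Theta$. Let $\mathcal B$ be the set of integer points $v=(v_1,v_2)$ with $v_1\sim M$ and $v_2\sim K$. For $v,w\in\mathcal B$ put $n_1=v_1w_2$, $n_2=v_2w_1$ and
\[
  [v,w]=n_1-n_2,\qquad F(v,w)=1_{\mathbf J}(n_1)1_{\mathbf J}(n_2)W(n_1^2-n_2^2)e\big(\alpha(n_1^2-n_2^2)\big).
\]
With $z(v)=a_{v_1}\overline{b_{v_2}}$, the sum in \eqref{fejer} is
\[
  \Sigma=\sum_{v,w\in\mathcal B}z(v)\overline{z(w)}F(v,w),
\]
and $F(v,w)=0$ unless $|[v,w]|\le h/4$. We must prove that $\Sigma\ll H\Theta^{1/8}L^c$.

If $d_v=\gcd(v_1,v_2)$, then $[v,w]$ is a multiple of $d_v$, and it takes each value for at most $d_v$ points $w\in\mathcal B$. Hence
\begin{equation}\label{deg}
  \#\{w\in\mathcal B:0<|[v,w]|\le h\}\le2h,\qquad \#\{w\in\mathcal B:[v,w]=0\}\le d_v .
\end{equation}

\emph{Step 1: directions.} By Dirichlet's theorem, we can attach to each $v\in\mathcal B$ coprime integers $r,s$ with $1\le r\le R$ and $|rv_2/v_1-s|\le1/R$. Then $1\le s\le3rK/M$. Define the forms
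\[
  \ell(x)=sx_1-rx_2,\qquad \psi(x)=s^2x_1^2-r^2x_2^2=\ell(x)(sx_1+rx_2),
\]
always using the pair $(r,s)$ attached to $v$. We have $|\ell(v)|\le2J$. Each line $\ell(x)=t$ contains at most $2M/r$ points of $\mathcal B$.

It follows that $\ell(v)=0$ for at most $\sum_{r\le R}(3rK/M)(2M/r)\ll N/J$ points $v$. The terms of $\Sigma$ with $[v,w]=0$ number at most $\sum_{n\le2N}\tau(n)^2$. So, by \eqref{deg}, the points with $\ell(v)=0$ contribute $O(H/J+NL^3)$, which is acceptable. Let $\mathcal B'$ be the set of the other $v$, and let $\Sigma'$ be their contribution.

\emph{Step 2: Cauchy's inequality.} Put
\[
  \Omega(v)=\{w\in\mathcal B:|[v,w]|\le h\},\qquad G(v,v')=\sum_{w\in\Omega(v)}F(v,w)\overline{F(v',w)}.
\]
For $v\in\mathcal B'$, the number $d_v$ divides $\ell(v)\ne0$. Thus $d_v\le2J$, and \eqref{deg} gives $|\Omega(v)|\ll h$. The identity $w_1[v,v']=v_1'[v,w]-v_1[v',w]$ shows that $G(v,v')=0$ unless $v'\in\Omega(v)$. Applying Cauchy's inequality in $w$, and then in $(v,v')$, we obtain
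\begin{equation}\label{cs}
  |\Sigma'|^4\ll N^2\bigg(\sum_{v\in\mathcal B'}\sum_{v'\in\Omega(v)}|G(v,v')|\bigg)^2
  \ll N^2H\sum_{v\in\mathcal B'}\sum_{v'\in\Omega(v)}|G(v,v')|^2 .
\end{equation}

\emph{Step 3: progressions.} Fix $v\in\mathcal B'$. Since $v_1\ell(w)=w_1\ell(v)-r[v,w]$, every $w\in\Omega(v)$ satisfies
\[
  |\ell(w)|\le4J+Rh/M\le5h/J .
\]
The points of $\Omega(v)$ on a line $\ell(w)=t$ form a progression with difference $(r,s)$, and each step changes $[v,w]$ by $\ell(v)$. For either value of $J$, the number of terms is therefore at most
\[
  1+\min\big(M,2h/|\ell(v)|\big)\ll J^2/|\ell(v)| .
\]
Cut each progression into pieces of $\lfloor J\rfloor$ consecutive terms and at most one shorter piece. Each line carries $O(J/|\ell(v)|)$ pieces. The total number of pieces is $O(|\Omega(v)|/J+h/J)=O(h/J)$.

\emph{Step 4: differencing.} Let $w=w^0+i(r,s)$ run over a piece. The phase of $F(v,w)\overline{F(v',w)}$ is a polynomial in $i$ of degree at most two, and the coefficient of $i^2$ is $\alpha(\psi(v)-\psi(v'))$. The amplitude is a product of indicator functions of intervals and of two values of $W$ at quadratic polynomials, so its total variation is $O(1)$. Partial summation and Lemma \ref{elem}(c) give
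\[
  |G(v,v')|^2\ll\frac{h^2}{J^2}\sum_{|d|\le J}\min\big(J,\|2\alpha d(\psi(v)-\psi(v'))\|^{-1}\big).
\]
Next let $v'=v^0+i(r,s)$ run over a piece on the line $\ell(v')=t$. Then
\[
  \psi(v')=\psi(v^0)+2rsti
\]
is linear in $i$. Applying Lemma \ref{elem}(d) to each piece and each $d$, we find that
\[
  \sum_{v'\in\Omega(v)}|G(v,v')|^2\ll\frac{h^2}{J^2}\cdot\frac J{|\ell(v)|}\cdot JL\cdot\mathcal N(r,s),
\]
where $\mathcal N(r,s)$ counts the integer triples $(d,i,t)$ with
\[
  |d|\le J,\qquad |i|\le J,\qquad |t|\le5h/J,\qquad \|4ditrs\alpha\|\le1/J .
\]
There are $O(M/r)$ points $v$ with given values of $r$, $s$ and $\ell(v)$. So \eqref{cs} becomes
\begin{equation}\label{V}
  |\Sigma'|^4\ll H^3L^2V,\qquad V=\sum_{r\le R}\ \sum_{1\le s\le3rK/M}\frac Mr\,\mathcal N(r,s).
\end{equation}

\emph{Step 5: averaging over directions.} There are $O(h)$ triples with $dit=0$, and they contribute $O(hRK)=O(H/J)$ to $V$. For the others, restrict $r$ to a range $\xi R/2<r\le\xi R$, where $1/R\le\xi\le1$. The positive integer $l=4|dit|rs$ is then at most
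\[
  Z=60hJ(\xi R)^2K/M\asymp\xi^2H/J,
\]
and $Z\ge J$. Each $l$ arises $O(\tau_5(l))$ times, and $M/r\ll J/\xi$. By Cauchy's inequality and Lemma \ref{elem}(a), this range contributes
\[
  \ll\frac J\xi\sum_{\substack{l\le Z\\ \|l\alpha\|\le1/J}}\tau_5(l)
  \ll\frac{JZ}\xi\bigg(\frac1J+\frac1q+\frac q{JZ}\bigg)^{1/2}L^c
  \ll\xi H\bigg(\frac\Theta{\xi^2}\bigg)^{1/2}L^c .
\]
There are $O(L)$ ranges, so $V\ll H\Theta^{1/2}L^c$. The lemma now follows from \eqref{V}.
\end{proof}

Note that $I(\lambda,\alpha)^{1/2}$ is a seminorm in $\lambda$ and that $\mathbf J$ is arbitrary. By partial summation, Lemmas \ref{typeI} and \ref{typeII} therefore remain true if $\lambda$ is multiplied by a function whose size and total variation are $O(L^c)$.

\begin{proof}[Proof of Theorem \ref{t4}]
By \eqref{triv}, replacing $\vartheta$ by $\Lambda$ costs $O(N^{-1/2}L^c)$. Apply Vaughan's identity \cite[Proposition 13.4]{IK} with both parameters equal to $N^{1/3}$. Up to logarithmic weights, this expresses $\Lambda1_{\mathbf J}$ as a sum of $O(L^2)$ functions. Each is covered either by Lemma \ref{typeI} or by Lemma \ref{typeII} with $M\gg N^{1/3}$. This proves the theorem, even with $p$ restricted to $\mathbf J$.
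\end{proof}

\subsection{Sums of two squares}

We return to the assumptions \eqref{par} and to $L=\log X$.

\begin{lemma}\label{two}
Let $Z=X^{1/2}/2$, and let $\lambda\ll L^c$ be $(N^2X^{-1/2}P^{-3},P^{-6})$-regular on $(Z,2Z]$. Suppose that for $q\le P$, $(a,q)=1$ and $x\le X^{1/2}$,
\begin{equation}\label{pnt}
  \sum_{p\le x}(\log p)e(ap^2/q)=\g(q,a)x+O(X^{1/2}P^{-3}L^c).
\end{equation}
Then the function
\[
  g(k)=\sum_{p^2+m^2=k,\ X/4<p^2\le X/2}\lambda(m)\log p\qquad(k\in\mathbf I_1)
\]
satisfies \textup{(A$_1$)}, and it satisfies \textup{(A$_2$)} with $j=3$ and $\kappa=\pi/24$.
\end{lemma}

\begin{proof}
We have $g(k)\ll\tau(k)L^c$, so (A$_1$) follows from Shiu's bound \cite{Sh} for divisor sums in short intervals.

For an interval $\mathbf J\subseteq\mathbf I_1$, let $\mathbf J_p=\{x>0:p^2+x^2\in\mathbf J\}$. Then $\mathbf J_p\subseteq(Z,2Z]$, and
\[
  |\mathbf J_p|=\frac{|\mathbf J|}{2\sqrt{X-p^2}}\big(1+O(N^2/X)\big),\qquad N^2/X\le P^{-3}.
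\]
Apply \eqref{avg} to each $\mathbf J_p$. Every $x$ lies in $O(N^2X^{-1/2})$ of these intervals, so by Cauchy's inequality the errors add up to
\[
  \ll\bigg(\frac{N^2}{X^{1/2}y}\int|D(x)|\,dx+X^{1/2}y\bigg)L^c\ll N^2P^{-3}L^c .
\]
The main term is $\g(q,a)\sum_p(\log p)e(ap^2/q)|\mathbf J_p|$. We evaluate it by \eqref{pnt} and partial summation, using
\[
  \int_{\sqrt{X/4}}^{\sqrt{X/2}}\frac{dx}{2\sqrt{X-x^2}}=\frac\pi{24}. \qedhere
\]
\end{proof}

\subsection{Two minorants from sieve theory}

The next lemma is needed only for Theorem \ref{t3}(a).

\begin{lemma}[Harman]\label{harman}
Fix $A,B>0$ and a small $\eps>0$, and let $\chi$ be any character to a modulus $q\le L^B$. There are functions $\omega_1,\omega_2$, independent of $\chi$, with the properties below. Both satisfy $\omega_i\le\vartheta$ and $\omega_i\ll L$, and both vanish on integers with a prime factor $\le L^B$.
\begin{enumerate}
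\item[(i)] Let $Y\asymp X^{21/40+\eps}$. For some $\kappa\asymp1$ and all intervals $\mathbf J\subseteq(X-Y,X]$,
\[
  \sum_{k\in\mathbf J}\omega_1(k)\chi(k)=\delta_\chi\kappa|\mathbf J|+O(YL^{-A}).
\]
\item[(ii)] Let $X^{1/4}\le Z\le X$. There are a function $f\asymp1$ on $[Z,2Z]$ with Lipschitz constant $O(1/Z)$, and numbers $y=y(q)\asymp qZ^{1/18+\eps}$, such that
\[
  \int_Z^{2Z-y}\bigg|\sum_{x<m\le x+y}\big(\omega_2(m)\chi(m)-\delta_\chi f(m)\big)\bigg|^2dx\ll Zy^2L^{-A}.
\]
\item[(iii)] On $(Z,2Z]$, the function $\omega_2/\log Z$ is a linear combination, with bounded coefficients, of the indicator functions of $O(1)$ sets. Each set consists of the products $p_1\cdots p_r$, with $Z^\eta\le p_1\le\dots\le p_r$, for which the $\log p_i$ satisfy $O(1)$ linear inequalities. Here $\eta>0$ and the implied constants are independent of $A$ and $B$.
\end{enumerate}
\end{lemma}

Part (i) is \cite[Theorem 10.8]{Ha}, a form of the theorem of Baker, Harman and Pintz \cite{BHP}; see also \cite[Theorem 2.3]{AL}. Part (ii) follows from \cite[Theorem 10.2]{Ha}. Both results are restated in \cite[\S\S3 and 5]{Gr}. The second allows $O(q^{1/2}L^{-2A})$ exceptional characters, so there are none once $A>B$. It is stated there with constant density, and we use only the weaker form above. Part (iii) is read off from the construction of $\omega_2$, which applies Buchstab's identity finitely many times and discards nonnegative sums over polyhedral regions.

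\subsection{The singular series}

We recall from \cite[\S3.3]{KL} that $A_j(n,q)$ is multiplicative in $q$, and that it vanishes if $16\mid q$ or if $p^2\mid q$ for an odd $p$. For $n\in\mathcal H_j$, all the local factors $\sum_{k\ge0}A_j(n,p^k)$ are positive. Also, the lower bound for the partial singular product in \cite[\S3.3]{KL} and \cite[Lemma 3.8]{KL} show that, if $P=L^B$ with $B$ large in terms of $A$, then
\begin{equation}\label{low}
  \Sing_j(n,P)\gg(\log P)^{-3}
\end{equation}
for all but $O(HL^{-A})$ integers $n\in\mathcal H_j\cap(X,X+H]$. None of this uses (RH), but the next lemma does.

\begin{lemma}\label{sing}
Let $n$ run over the non-squares in $\mathcal H_j\cap(X,X+H]$. Then $\Sing_j(n)$ exists, $\Sing_j(n)\gg L^{-c}$, and
\[
  \sum_n|\Sing_j(n)-\Sing_j(n,P)|^2\ll HP^{-1/2}.
\]
\end{lemma}

\begin{proof}
For odd $p$ we have $(p-1)\g(p,a)=(\frac ap)\tau_p-1$, where $\tau_p$ is the quadratic Gauss sum. Hence $A_j(n,p)\ll1/p$, and for $p\nmid2n$,
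\[
  A_2(n,p)=-\Big(\frac np\Big)\frac1p+O(p^{-2}),\qquad A_3(n,p)=\Big(\frac{-n}p\Big)\frac1p+O(p^{-2}).
\]
With $\chi_d$ denoting the Kronecker symbol, it follows that
\[
  \sum_q\frac{A_2(n,q)}{q^s}=\frac{G_2(s)}{L(1+s,\chi_{4n})},\qquad
  \sum_q\frac{A_3(n,q)}{q^s}=G_3(s)L(1+s,\chi_{-4n}).
\]
In $\Re s\ge-1/4$, the Euler factors of $G_j$ are $1+O(p^{-3/2})$ for $p\nmid2n$ and $1+O(p^{-3/4})$ for $p\mid2n$. Thus $G_j(s)\ll n^\eps$ there. Since the local factors are positive, we also have $G_j(0)\gg(\phi(n)/n)^c$.

Both characters are non-principal. By (RH) and \cite[Theorem 5.19]{IK}, we have $L(1,\chi)^{\pm1}\ll L^c$, and $L(1+s,\chi)^{\pm1}\ll(n(2+|s|))^\eps$ for $\Re s\ge-1/4$. Perron's formula now gives
\[
  \Sing_j(n,Q)=\Sing_j(n)+O(n^\eps Q^{-1/4+\eps}),\qquad \Sing_j(n)\gg L^{-c}.
\]
Take $Q=X^{1/8}$, so that $P\le Q\le H^{1/2}$ and the error term is $O(P^{-1/4})$. Since $\g(q,a)\ll q^{-1/2+\eps}$, the dual large sieve inequality yields
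\[
  \sum_n|\Sing_j(n,Q)-\Sing_j(n,P)|^2\ll(H+Q^2)\sum_{q>P}\phi(q)q^{-3+6\eps}\ll HP^{-1/2}. \qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

\subsection{Proof of Theorem \ref{t2}}

We use two classical consequences of (RH). For $(b,q)=1$, $q\le Z$ and $1\le y\le Z$,
\begin{gather}
  \psi(Z;q,b)=Z/\phi(q)+O(Z^{1/2}\log^2Z),\label{rh1}\\
  \int_Z^{2Z}\bigg|\psi(x+y;q,b)-\psi(x;q,b)-\frac y{\phi(q)}\bigg|^2dx\ll Zy\log^2Z .\label{rh2}
\end{gather}
The second is Prachar's extension \cite{Pr} of a theorem of Selberg; see also \cite{GY}.

Let $N\le Z\le X$, and let $\lambda$ be the restriction of $\vartheta$ to $(Z,2Z]$. Split $D(x)$ into residue classes and apply \eqref{rh2}. The higher prime powers contribute $O(y^2Z^{1/2}L^2)$ to the mean square, so
\[
  \int|D(x)|^2dx\ll Zy^2\big(P^2y^{-1}+Z^{-1/2}\big)L^2 .
\]
Taking $Z=N$ and $y=P^3$ shows that $\vartheta$ satisfies (B$_2$). It satisfies (B$_1$) by Theorem \ref{t4}.

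Taking $Z=X^{1/2}/2$ and $y=P^8$ gives the regularity required in Lemma \ref{two}, and \eqref{pnt} follows from \eqref{rh1}. Thus $g_3$ satisfies (A$_1$) and (A$_2$) with $\kappa=\kappa_3$. For $g_2$, hypothesis (A$_1$) is trivial. Hypothesis (A$_2$) holds with $\kappa=1$ by \eqref{rh1}, because $PX^{1/2}\le N^2P^{-3}$.

Proposition \ref{p1} now gives $R_j\approx\kappa_j\Sing_j(\cdot,P)N$, and Lemma \ref{sing} completes the proof. \qed

\subsection{Proof of Theorem \ref{t1}}

Put
\[
  P=(HX^{-1/4})^{1/60},\qquad N=2X^{1/4}P^6,\qquad H_0=NP^5 .
\]
We may assume that $X$ is large and $P\ge2$. Then $P\le X^{1/80}$ and $H_0\le\min(H,X^{1/2})$. Moreover, \eqref{par} holds with $(X',H_0)$ in place of $(X,H)$ for every $X'\in[X,2X]$.

The interval $(X',X'+H_0]$ contains at most one square. By Lemma \ref{sing}, every other exceptional $n$ in it contributes $\gg N^2L^{-c}$ to \eqref{var}. So the interval contains $O(H_0P^{-1/8}L^c)$ exceptions. Covering $(X,X+H]$ by $O(H/H_0)$ such intervals proves the theorem. \qed

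\section{Proof of Theorem \ref{t3}}

In this section $P=L^B$, and (RH) is not used. Whenever we pass from characters to exponentials, we expand $e(am/q)$ or $e(am^2/q)$ in characters on the reduced classes. The coefficients have modulus at most $1$, and the principal coefficient is $\mu(q)/\phi(q)$ or $\g(q,a)$, respectively. The resulting powers of $q$ are absorbed by savings of arbitrary powers of $L$.

\subsection{The exceptional set}

Take $N=X^{21/80+\eps}$ if $j=2$ and $N=X^{19/72+\eps}$ if $j=3$, and let $H=N^{19/18+2\eps}$. It suffices to prove \eqref{goal} for this $H$, since longer intervals can be subdivided, $\eps$ is arbitrary, and
\[
  \frac{21}{80}\cdot\frac{19}{18}=\frac{133}{480},\qquad \frac{19}{72}\cdot\frac{19}{18}=\frac{361}{1296}.
\]
We now construct the three functions in \eqref{chain}.

\emph{The function $\lambda^-$.} On $(Z,2Z]$, put $\lambda_Z=\omega_2/f$, with $\omega_2$ and $f$ as in Lemma \ref{harman}. Then $\lambda_Z\le C_0\vartheta$ for a constant $C_0\ge1$. For $x<m\le x+y$ we have $1/f(m)=1/f(x)+O(y/Z)$. Hence Lemma \ref{harman}(ii) shows that $\lambda_Z$ is $(P^2Z^{1/18+\eps},P^{-6})$-regular. In particular, $\lambda^-=\lambda_N$ satisfies (B$_2$).

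To check (B$_1$), remove $1/f$ by partial summation and consider one of the sets in Lemma \ref{harman}(iii). If $r=1$, the proof of Theorem \ref{t4} applies. If $r\ge2$, write $m=p_1$ and $k=p_2\cdots p_r$, so that $m,k\ge N^\eta$. Each of the $O(1)$ conditions linking $m$ and $k$, including $p_1\le p_2$, is an inequality between two real quantities $\Phi_1(m)$ and $\Phi_2(k)$. Replacing their values by their ranks, we may suppose that they are integers in $[1,4N]$. For integers $|t|\le4N$ we have
\[
  1_{t\ge0}=\int_0^1e(\theta t)\sum_{0\le l\le4N}e(-\theta l)\,d\theta ,
\]
and the inner sum has $L^1$-norm $O(L)$. So each condition can be removed at the cost of a factor $O(L)$ in $I^{1/2}$. After a dyadic subdivision, Lemma \ref{typeII} gives (B$_1$).

\emph{The function $\lambda^+$.} Following \cite[\S4]{Gr}, let $\theta_d$ be upper-bound sieve weights of level $N^{1/100}$ for the primes $p\le P$, with $|\theta_d|\le1$, as in the fundamental lemma \cite[Lemma 6.3]{IK}. Put
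\[
  \lambda^+(m)=\prod_{p\le P}(1-1/p)^{-1}\sum_{d\mid m}\theta_d\ \ge0\qquad(m\in\mathbf I_2).
\]
Lemma \ref{typeI} gives (B$_1$). Let $y=N^{1/20}$, $q\le P$, $(b,q)=1$ and $N\le x\le2N-y$. The fundamental lemma gives
\[
  \sum_{\substack{x<m\le x+y\\ m\equiv b\ (\mathrm{mod}\ q)}}\lambda^+(m)=\frac y{\phi(q)}+O(yP^{-2}).
\]
Summing over $b$ and comparing with the case $q=1$, we see that the non-reduced classes have total weight $O(y/P)$. Hence $D(x)\ll y/P$, and (B$_2$) holds.

\emph{The function $g^-$.} For $j=2$, let $g^-=\omega_1$ on $\mathbf I_1$. Then (A$_1$) and (A$_2$) follow from Lemma \ref{harman}, applied with $Y=4N^2$ and $2\eps$ in place of $\eps$. For $j=3$, let $g^-$ be the function of Lemma \ref{two} with $\lambda=\lambda_Z$ and $Z=X^{1/2}/2$. That lemma applies, because \eqref{pnt} follows from the Siegel--Walfisz theorem and
\[
  P^2Z^{1/18+\eps}\le X^{1/36+2\eps}P^{-3}=N^2X^{-1/2}P^{-3}.
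\]
In both cases $g^-\le C_0g_j$. Also $g_j\ll\tau L^2$, so $g_j$ satisfies (A$_1$).

By \eqref{chain}, we have $C_0^2R_j(n)\ge\kappa\Sing_j(n,P)N-\mathcal E(n)$ for some $\mathcal E\approx0$. If $R_j(n)=0$ and \eqref{low} holds, then $\mathcal E(n)\gg N/L$. This can happen for only $O(HP^{-1/8}L^c)$ integers $n$. Choosing $B$ large in terms of $A$ and $\eps$ proves part (a).

\subsection{The asymptotic formula}

Let $N$ and $H$ be as in part (b). Let $\chi$ have modulus $q\le P$, let $X^{1/4}\le x\le X$, and put $T=x^{13/30-\eps/4}$. For every fixed $A$, the nontrivial zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$ satisfy
\begin{equation}\label{zeros}
  \sum_{|\gamma|\le T}x^{\beta-1}\ll L^{-A}.
\end{equation}
Indeed, Chen, Gupta and Li \cite[Theorem 1.2]{CGL}, extending the work of Guth and Maynard \cite{GM}, give $N(\sigma,T,\chi)\le T^{30(1-\sigma)/13+o(1)}$ for such $q$. This saves a power of $x$ on the zeros with $\beta\le9/10$. For $\sigma\ge9/10$ we use $N(\sigma,T,\chi)\ll(qT)^{20(1-\sigma)/9}L^{14}$, from \cite[Theorem 12.1]{Mo}. We combine this with the bound $\beta\le1-L^{-3/4}$, which follows from the Vinogradov--Korobov region and Siegel's theorem.

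For $T\le u\le u'\le2u\le 2X$, the explicit formula reads
\[
  \sum_{u<m\le u'}\Lambda(m)\chi(m)=\delta_\chi(u'-u)-\int_u^{u'}\sum_{|\gamma|\le T}t^{\rho-1}\,dt+O(uL^2/T).
\]
With $x=X$, this formula and \eqref{zeros} give (A$_2$) for $g_2$.

Next take $x=Z^2$ and $u'=u+y$, where $Z=N$ or $Z=X^{1/2}/2$, and $y=Z^{2/15+\eps}$. The error term is $O(yL^{-A})$. The square of the term involving the zeros, integrated over $Z\le u\le2Z-y$, is at most
\[
  y^2\int_Z^{2Z}\bigg|\sum_{|\gamma|\le T}t^{\rho-1}\bigg|^2dt\ll Zy^2L^2\sum_{|\gamma|\le T}Z^{2\beta-2}\ll Zy^2L^{2-A}.
\]
Higher prime powers are negligible as before. So $\vartheta$ is $(Z^{2/15+\eps},P^{-6})$-regular on $(Z,2Z]$. This gives (B$_2$) for $\vartheta$ and, through Lemma \ref{two}, (A$_1$) and (A$_2$) for $g_3$. Theorem \ref{t4} supplies (B$_1$), and part (b) follows from Proposition \ref{p1}. \qed

\end{document}
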